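\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{unremark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\title{Homothetic Copies of Arbitrary Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For a finite full-dimensional set $X\subset\R^d$, let $F_X(N)$ be the largest number of positive homothetic copies of $X$ among $N$ points. Elekes and Erd\H{o}s asked how this function grows. We determine $\log(2N^{1+1/d}/F_X(N))$ for every $X$, up to a factor depending only on $|X|$. For fixed $X$ its order is $(\log N)^{\tau/(\tau+1)}$, where $\tau$ is a transcendence degree attached to $X$.

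In the first transcendental case we also find the constant. If $X$ consists of four points on a line with transcendental cross-ratio, then
\[
F_X(N)=N^2\exp\Bigl(-(1+o(1))\sqrt{(1-\log2)\log N}\Bigr).
\]
Both results also hold for similar copies of planar patterns.
\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be $\R$ or $\C$, and let $X\subset\F^d$, $d\ge1$, be a finite set contained in no affine hyperplane. Denote by $F_X(N)$ the maximum, over $N$-point sets $S\subset\F^d$, of the number of pairs $(\mathbf v,\lambda)$ with $\mathbf v+\lambda X\subseteq S$. We require $\lambda>0$ over $\R$ and $\lambda\ne0$ over $\C$. For $\F=\C$ and $d=1$, this counts directly similar copies of a planar pattern.

Elekes and Erd\H{o}s~\cite{EE} proved $F_X(N)=O_X(N^{1+1/d})$ and gave matching constructions for algebraic patterns. For $d=1$, Laczkovich and Ruzsa~\cite{LR} showed that the order $N^2$ is attained exactly when all cross-ratios of $X$ are algebraic. They also showed that all four-point patterns with transcendental cross-ratio share one order of growth, which they did not determine. Mou~\cite{Mou} recently found $F_X$ exactly for simplices, and found its leading coefficient when $X$ has a regular unimodular triangulation.

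We estimate, for every $X$, the \emph{deficit}
\[
D_X(N)=\log\frac{2N^{1+1/d}}{F_X(N)}.
\]
Logarithms are natural. The Loomis--Whitney inequality gives $D_X(N)\ge\log2$.

Choose an affine basis in $X$, and let the columns of the matrix $(a_{iy})$ be the barycentric coordinates of the other points $y\in X$. Joining the $i$th basis point to $y$ whenever $a_{iy}\ne0$ gives a bipartite graph on $X$. Rescale rows and columns so that the entries on a maximal spanning forest equal $1$. The \emph{parameters} of a connected component are its nonzero entries $\xi=(\xi_1,\ldots,\xi_\ell)$ outside the forest. Four points on a line have one parameter, a cross-ratio. For each component put
\[
P(m,t)=\Bigl\{\sum_{\alpha\in\{0,\ldots,m-1\}^\ell}c_\alpha\xi^\alpha:c_\alpha\in\Z,\ |c_\alpha|\le t\Bigr\},
\qquad \gamma(m)=\log|P(m,2^m)|.
\]
Let $m_X(N)$ be the least $m$ such that some component has $\gamma(m)\ge\log N$.

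\begin{theorem}\label{thm:all}
There are positive constants $c,C,N_0$, depending only on $|X|$, such that
\[
c\,\frac{\log N}{m_X(N)}\le D_X(N)\le C\,\frac{\log N}{m_X(N)}\qquad(N\ge N_0).
\]
\end{theorem}

Let $\tau$ be the largest transcendence degree of $\Q(\xi)$ over all components.

\begin{introcorollary}
For every fixed $X$,
\[
F_X(N)=\Theta(N^{1+1/d})\exp\bigl(-\Theta_X((\log N)^{\tau/(\tau+1)})\bigr).
\]
In particular, $F_X(N)=\Theta_X(N^{1+1/d})$ if and only if $X$ is projectively equivalent to a configuration with algebraic coordinates.
\end{introcorollary}

A generic set of at least $d+2$ points has $\tau=d(|X|-d-2)$. For the four-point problem of Laczkovich and Ruzsa, we obtain an asymptotic formula for the deficit.

\begin{theorem}\label{thm:four}
Let $X$ consist of four points of $\R$ or $\C$ with transcendental cross-ratio. Then
\[
F_X(N)=N^2\exp\Bigl(-(1+o(1))\sqrt{(1-\log2)\log N}\Bigr).
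\]
\end{theorem}

We do not determine the corresponding constant for general $X$.

\begin{unremark}
Mou~\cite[Conjecture~1.4]{Mou} proposed that every poset with at least two elements has an effective barcode, which would give exact values for all order polytopes. This fails for the disjoint union of a five-element chain and two isolated elements. Its strict order polynomial is $n^2\binom n5$, so an effective barcode would force $F_X(25)=0$ by \cite[Theorem~1.2]{Mou}. But its order polytope has only $24$ vertices.
\end{unremark}

The closest earlier estimate is the bound $|A+\xi A|\ge e^{c\sqrt{\log|A|}}|A|$ of Conlon and Lim~\cite{CL} for transcendental $\xi$. With the Balog--Szemer\'edi--Gowers theorem, it gives the order $\sqrt{\log N}$ of the deficit for four points. That route loses a constant factor in the deficit, which Theorem~\ref{thm:four} cannot afford.

Several of our tools come from other work. Proposition~\ref{prop:growth} combines Petridis's minimizer argument~\cite{Pet} with the fibring inequality of Gowers, Green, Manners and Tao~\cite{GGMT}. Raghavan~\cite{Rag} has used such minimizers to bound the entropy of iterated sums and to find almost periods. Lemma~\ref{lem:walk} refines Tao's entropic Balog--Szemer\'edi--Gowers argument~\cite{Tao}. The form of Theorem~\ref{thm:all} follows the isoperimetric inequality of Coulhon and Saloff-Coste~\cite{CSC}. The recursion in Section~\ref{sec:lattices} is an integral version of the Coxeter functors of \cite{GP,KRS}. Our use of a valuation together with the Brunn--Minkowski inequality follows the theory of Okounkov bodies~\cite{KK,Yuan}.

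\section{Progressions and the lower bound}\label{sec:lower}

Throughout, $L=\log N$ is large. Implied constants depend only on $|X|$ unless indicated otherwise.

For $x\in X$, define $\pi_x(\mathbf v,\lambda)=\mathbf v+\lambda x$ on $\F^{d+1}$. Any finite $E\subset\F^{d+1}$ can be translated so that all its values of $\lambda$ are allowed. Taking $S=\bigcup_x\pi_xE$ then gives
\begin{equation}\label{eq:projection}
F_X(N)\le\max\{|E|:|\pi_xE|\le N\text{ for all }x\in X\}\le F_X(|X|N).
\end{equation}
In suitable coordinates, $\ker\pi_x$ is spanned by a vector $v_x$ that is a standard basis vector if $x$ is a basis point, and the rescaled column of $x$ otherwise. No two of these vectors are parallel. The coordinates split among the components.

Every component satisfies $m\log2\le\gamma(m)=O(m^{\ell+1})$. Hence $m_X(N)=O(L)$, and $m_X(N)$ is at least a fixed positive power of $L$.

\begin{lemma}\label{lem:gamma}
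There is $C=O(1)$ such that, for all large $m$,
\[
\gamma(m+1)\le(1+C/m)\gamma(m),\qquad \gamma(Cm)\ge2\gamma(m).
\]
\end{lemma}
\begin{proof}
We use Ruzsa's covering lemma: if $|A+B|\le K|B|$, then $A\subseteq Y+B-B$ for some $Y$ with $|Y|\le K$. Let $P_t$ be defined like $P(m,t)$, but with the exponent of $\xi_i$ ranging over $m_i\in\{m,m+1\}$ values. Take $t=2^m$.

By pigeonholing powers of $5$, some $s\le2^{m/2}$ has $|P_{5s}|\le K|P_s|$ with $\log K=O(m^{-1}\log|P_t|)$. So $P_{4s}\subseteq Y+P_{2s}$ with $|Y|\le K$. Choose an integer $b$ with $u=bs\in[t/6,t/3]$. Then
\[
P_{4u}\subseteq b\cdot P_{4s}+P_b\subseteq b\cdot Y+P_{3u}.
\]
Iterating gives $|P_{3t}|\le|P_{18u}|\le K^{15}|P_t|$.

Next write $P_t=A_0+\cdots+A_{m_i-1}$, where $A_j=\xi_i^jA_0$. For some $1\le j<m_i$, adding $A_j$ to $A_0+\cdots+A_{j-1}$ multiplies the size by at most $K'=|P_t|^{1/(m-1)}$. Apply the covering lemma and multiply by $\xi_i^{m_i-j}$. This covers $A_{m_i}$ by $K'$ translates of $P_{2t}$, so $|P_t+A_{m_i}|\le K'|P_{3t}|$. Increasing each $m_i$ in turn, and then doubling $t$, proves the first inequality.

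Sums and products of two elements of $P(m,2^m)$ lie in $P(m',2^{m'})$, where $m'=(\ell+2)m$. Every finite $A\subset\C$ satisfies $\max\{|A+A|,|AA|\}\ge c|A|^{5/4}$ by~\cite{Sol}. Thus $\gamma(m')\ge\frac65\gamma(m)$ for large $m$. Four iterations give the second inequality.
\end{proof}

\begin{proof}[Proof of the upper bound for $D_X$ in Theorem~\ref{thm:all}]
Put $L'=L-\log|X|$. For each component choose the largest $j$ with $\gamma(j+1)\le L'/d$. By Lemma~\ref{lem:gamma}, $m_X(N)=O(j)$ and $\gamma(j)\ge(1-O(1/j))L'/d$.

Let $E$ be the product set in which each coordinate ranges over the set $P(j,2^j)$ of its component. If $y$ is a column and $a_{iy}=1$, then $\pi_y$ is equivalent to $z\mapsto(z_k-a_{ky}z_i)_{k\ne i}$. Each of these $d$ coordinates lies in the corresponding set $P(j+1,2^{j+1})$. Hence $|\pi_xE|\le e^{L'}$ for every $x$, while
\[
\log|E|\ge(1+1/d)L-O(L/m_X(N)).
\]
Now apply \eqref{eq:projection}.
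\end{proof}

\section{Entropy and the upper bound}\label{sec:entropy}

Discrete random variables will have finite support, and summands written separately are independent. Write $W^{(T)}$ for a sum of $T$ copies of $W$, and put
\[
J_W(Y)=H(W+Y)-H(W),\qquad \dist(Y,Y')=H(Y-Y')-\tfrac12H(Y)-\tfrac12H(Y').
\]
We use the following standard facts; see \cite{Tao,GGMT}. If each of $Y_1,Y_2$ determines $Y_0$, then
\begin{equation}\label{eq:submodular}
H(Y_0)+H(Y_1,Y_2)\le H(Y_1)+H(Y_2).
\end{equation}
The quantity $J_W(Y)=I(Y;W+Y)$ is nonnegative and subadditive in $Y$. It does not increase when an independent summand is added to $W$, or when a homomorphism is applied to both variables. The function $\dist$ is nonnegative and satisfies the triangle inequality, and $\dist(Y,-Y')\le3\dist(Y,Y')$.

Let $\cF(Z)=\sum_jc_jH(f_jZ)-cH(Z)$, with homomorphisms $f_j$ and $c_j\ge0$. Write $\cF(Z\mid Y)$ for the average of $\cF$ over the conditional laws of $Z$. The chain rule gives the fibring inequality
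\begin{equation}\label{eq:fibring}
\cF(W+Z)+\cF(Z\mid W+Z)\le\cF(W)+\cF(Z).
\end{equation}
Indeed, it is an identity for $H$, and conditioning $f_jZ$ on $W+Z$ gives at most the entropy obtained by conditioning on $f_j(W+Z)$. Consequently, if $Z$ minimizes $\cF$ among the laws on some finite set, then
\begin{equation}\label{eq:petridis}
\cF(W+Z)\le\cF(W)\qquad\text{for every }W.
\end{equation}

Until the proof of Theorem~\ref{thm:all}, fix one component, whose vectors $v_x$ span $V=\F^r$ with $r\ge2$. Now $\pi_x$ denotes the quotient of $V$ by $v_x$. For a basis $B$ among these vectors, put
\[
\Delta_B(W)=H(W)-\sum_{x\in B}H(W\mid\pi_xW)\ge0.
\]
Let $\Delta$ be the average of $\Delta_B$ over all such bases. Set $\sigma(W)=\dist(W,W)$ and $\theta=\Delta+\sigma$. For a nonempty list $A$ of nonzero scalars, let $A*W$ be the sum over $a\in A$ of independent copies of $aW$. Put $\cT=(1,1,\xi_1,\ldots,\xi_\ell)$, and let $\cT^m*W$ denote $m$ applications of $\cT$. Then $\xi^\alpha W^{(T)}$ is an independent summand of $\cT^m*W$ whenever $m\ge|\alpha|+\log_2T$.

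\begin{lemma}\label{lem:coordinates}
Let $\phi$ be a nonzero linear form whose kernel is spanned by vectors $v_x$. Then $H(\phi W)$ and every $H(W\mid\pi_xW)$ equal $H(W)/r+O(\Delta(W))$. For $a\in\cT$ and any coordinates $W_i,W_j$,
\[
\dist(W_i,aW_j)=O(\theta(W)),\qquad J_W(aW)=O(\theta(W)).
\]
In particular, $H(\cT*W)\le H(W)+O(\theta(W))$.
\end{lemma}
\begin{proof}
Put $h_x=H(W\mid\pi_xW)$. An edge $xy$ of the graph gives two bases that differ by exchanging $x$ and $y$, so $h_x-h_y=O(\Delta)$. By connectivity, $h_x=H(W)/r+O(\Delta)$ for all $x$. Up to a scalar, $\phi$ is the $x$-coordinate in some basis $B$. The chain rule gives $h_x\le H(\phi W)\le h_x+\Delta_B$.

Since $J_{W_i}(W_i)\le J_W(W)\le3\sigma(W)$, bounding entropy coordinatewise gives $J_W(W_ie_i)=O(\theta)$. Suppose that $a_{iy}a_{jy}\ne0$ with $i\ne j$, and apply $\phi(z)=z_i/a_{iy}-z_j/a_{jy}$. For independent copies $W',W''$, we obtain
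\[
H(W_i'/a_{iy}-W_j''/a_{jy})\le H(\phi W)+O(\theta).
\]
Hence $\dist(W_i/a_{iy},W_j/a_{jy})=O(\theta)$. The tree entries equal $1$, so the triangle inequality gives $\dist(W_i,W_j)=O(\theta)$ for all $i,j$. The other entries then give $\dist(W_i,aW_j)=O(\theta)$. Finally, $H(W+aW')\le\sum_iH(W_i+aW_i')\le H(W)+O(\theta)$.
\end{proof}

The next lemma produces small doubling while increasing $\Delta$ only by a factor $1+\varepsilon$.

\begin{lemma}\label{lem:walk}
For $0<\varepsilon<1$ there is $\eta=\eta(\varepsilon,|X|)\in(0,1)$ with the following property. If the uniform law on a finite set $E\subset V$ has $\Delta\le\Delta_0$, then some $Z_0$ supported on $E$ satisfies
\[
\Delta(Z_0)+\eta\sigma(Z_0)+\eta\bigl(\log|E|-H(Z_0)\bigr)\le(1+\varepsilon)\Delta_0.
\]
\end{lemma}
\begin{proof}
Let $Z$ be uniform on $E$, and put $h=H(Z)/r$. A \emph{move} along $x$ replaces $Z$ by a uniform point $Z'=Z+tv_x$ of its $\pi_x$-fibre in $E$.

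There are forms $\phi,\phi'$ as in Lemma~\ref{lem:coordinates} that equal $1$ on $v_x$ and together determine two coordinates $z_i,z_j$. If $x$ is a column, take multiples of two coordinates in its support. If $v_x=e_i$, take $z_i$ and $z_i-(a_{iy}/a_{jy})z_j$ for a suitable column $y$. Each of $(\phi Z,\phi Z')$ and $(\phi'Z,\phi'Z')$ determines $t$. Together they have entropy at least $H(Z_i,Z_j)+H(t\mid Z)\ge3h-O(\Delta_0)$. By \eqref{eq:submodular}, $H(t)\le h+O(\Delta_0)$.

A \emph{step} consists of moves along the successive elements of an ordered basis. Fix any sequence of ordered bases, and let $Z^0,Z^1,\ldots$ be the resulting stationary chain. The ends of a step determine its moves, so $I(Z^j;Z^{j+1})=O(\Delta_0)$. Also $H(Z^{j+1}-Z^j)\le rh+O(\Delta_0)$. Apply \eqref{eq:submodular} to $(Z^0,Z^{j+1})$ and $(Z^j-Z^0,Z^{j+1}-Z^j)$, whose joint entropy is at least $3rh-O(\Delta_0)$. By induction,
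\begin{equation}\label{eq:walk}
H(Z^j-Z^0)\le rh+O(j\Delta_0).
\end{equation}

Now choose the ordered bases independently and uniformly, and condition all entropies on this choice. Put $I_j=I(Z^0;Z^j)$, so that $I_1=O(\Delta_0)$. If $x$ is the first element of the next basis, then $I_{j+1}\le\mathbb E_xI(Z^0;\pi_xZ^j)$. Since $\Delta(Y)=r\,\mathbb E_xH(\pi_xY)-(r-1)H(Y)$, it follows that
\[
\Delta(Z^j\mid Z^0)\le\Delta_0+r(I_j-I_{j+1}).
\]
Choose $1\le j=O(1/\varepsilon)$ making the last term at most $\varepsilon\Delta_0/2$. Two conditionally independent copies of $Z^j$ given $Z^0$ are the ends of a chain of $2j$ steps, because moves are reversible. By \eqref{eq:walk}, the conditional laws of $Z^j$ have average $\sigma$ equal to $O(j\Delta_0)$. Their average entropy is $\log|E|-I_j$. One of them therefore works, with $\eta$ a small multiple of $\varepsilon^2$.
\end{proof}

\begin{proposition}\label{prop:growth}
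In the setting of Lemma~\ref{lem:walk}, let $0<\kappa\le\eta$. There is $Z$ supported on $E+E$ such that every $W=A*Z$ satisfies
\begin{equation}\label{eq:control}
\Delta(W)+\eta\sigma(W)\le(1+\varepsilon)\Delta_0+\kappa\bigl(H(W)-\log|E|\bigr).
\end{equation}
Moreover, $H(Z)\ge\log|E|-2\Delta_0/\kappa$, and
\begin{equation}\label{eq:growth}
H(\cT^m*Z)\le\log|E|+O_\varepsilon((m+1)\Delta_0)\qquad(0\le m\le1/\kappa).
\end{equation}
\end{proposition}
\begin{proof}
Among independent pairs supported on $E$, let $(Y,Y')$ minimize
\[
\mathcal G(Y,Y')=\tfrac12\bigl(\Delta(Y)+\Delta(Y')\bigr)+\eta\dist(Y,Y')-\tfrac\kappa2\bigl(H(Y)+H(Y')\bigr).
\]
Comparison with $(Z_0,Z_0)$ bounds the minimum by $(1+\varepsilon)\Delta_0-\kappa\log|E|$.

On independent pairs, $\mathcal G$ has the form required in \eqref{eq:fibring}, and the conditional laws appearing there are again independent pairs. Also $\mathcal G$ is symmetric and invariant under dilation. As in \eqref{eq:petridis}, adding a dilate of $(Y,Y')$ or of $(Y',Y)$ to an independent pair never increases $\mathcal G$. With $Z=Y+Y'$, we get $\mathcal G(W,W)\le\mathcal G(Y,Y')$. This is \eqref{eq:control}. Its left side is nonnegative, which gives the lower bound on $H(Z)$.

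The bound on the minimum also gives $\dist(Y,Y')\le2\Delta_0/\eta$, and hence \eqref{eq:growth} for $m=0$. Let $g_m$ be the positive part of $H(\cT^m*Z)-\log|E|$. Lemma~\ref{lem:coordinates} and \eqref{eq:control} give $g_{m+1}\le g_m+O_\varepsilon(\Delta_0+\kappa g_m)$, and \eqref{eq:growth} follows.
\end{proof}

Call $y$ a \emph{$\delta$-period} of $W$ if the total variation distance $\delta_W(y)$ between $W+y$ and $W$ is at most $\delta$. The function $\delta_W$ is even and subadditive. It does not increase when an independent summand is added to $W$. Let $h_2$ be the binary entropy function.

\begin{lemma}\label{lem:periods}
Let $0<\delta<1/2$.
\begin{enumerate}
\item If $W$ has $M$ distinct $\delta$-periods, then $H(W)\ge(1-2\delta)\log(M/2)$.
\item If $Y$ takes at most $M$ values and $\mathbb E\,\delta_W(Y)\le\delta$, then $J_W(Y)\le\delta\log M+h_2(\delta)$.
\item For independent copies $Z,Z'$, we have $\mathbb E\,\delta_{Z^{(T)}}(Z-Z')\le\sqrt{2H(Z^{(T)})/T}$.
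\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $p$ be the law of $W$. Sum $\sum_w\min\{p(w),p(w-y)\}\ge1-\delta$ over the periods. This gives $\mathbb E\min\{1,1/(Mp(W))\}\ge1-\delta$, so $p(W)\le2/M$ with probability at least $1-2\delta$.

(ii) Couple $W+Y$ with a variable $W_0$ independent of $Y$ so that they differ with probability at most $\delta$. Bound $I(Y;W+Y)$ by also revealing $W_0$ and whether they differ.

(iii) The increments $J_{Z^{(j)}}(Z)$ are nonincreasing in $j$, so $J_{Z^{(T)}}(Z)\le H(Z^{(T)})/T$. This mutual information is the average relative entropy of $Z^{(T)}+z$ from $Z^{(T+1)}$. Apply Pinsker's inequality and the triangle inequality.
\end{proof}

\begin{proof}[Proof of the lower bound for $D_X$ in Theorem~\ref{thm:all}]
Put $D=D_X(N)$. By Section~\ref{sec:lower}, $L/D$ is at least a fixed positive power of $L$. Choose a component with $\gamma(m_X(N))\ge L$. If it is a single point, then $m_X(N)\asymp L$ and $D\ge\log2$ suffices. Otherwise it has rank $r\ge2$.

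Start with the set of copies in an extremal $N$-point set. Repeatedly delete $\pi_x$-fibres with fewer than $e^h=N^{1/d}e^{-D}/|X|$ points. At least half of the set remains. Let $E$ be its projection to the coordinates of our component. Each fibre of this projection has at least $e^{(d+1-r)h}$ points, and each $\pi_x$-fibre of $E$ has at least $e^h$ points. Thus $rh\le\log|E|\le rh+O(D)$, and we may take $\Delta_0\asymp D$ in Lemma~\ref{lem:walk}.

Apply Proposition~\ref{prop:growth} with $\varepsilon=1/2$ and $\kappa=4\Delta_0/\log|E|$. Put
\[
m=\Bigl\lfloor\frac1{(3\ell+4)\kappa}\Bigr\rfloor\asymp\frac LD,\qquad T=2^{(2\ell+4)m},\qquad W=\cT^{(3\ell+4)m}*Z.
\]
Then $H(W)=O(L)$. Since $H(Z)\ge\frac12\log|E|$ and $Z$ takes at most $|E|^2$ values, two copies of $Z$ differ with probability at least $1/5$. By Lemma~\ref{lem:periods}(iii), $Z^{(T)}$ has a nonzero $O(\sqrt{L/T})$-period $y$.

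For $|\alpha|\le\ell m$, the vector $\xi^\alpha y$ is then an $O(\sqrt{L/T})$-period of $W$. Hence $ay$ is a $\frac14$-period of $W$ for every $a\in P(m,2^m)$. Lemma~\ref{lem:periods}(i) gives $\gamma(m)=O(L)$. By Lemma~\ref{lem:gamma}, $m=O(m_X(N))$, as required.
\end{proof}

\begin{proof}[Proof of the Corollary]
It suffices to show $\gamma(m)\asymp_Xm^{s+1}$ for a component of transcendence degree $s$. Polynomials in a transcendence basis $t\subseteq\xi$ give the lower bound. For the upper bound, fix a basis of $\Q(\xi)$ over $\Q(t)$ containing $1$. The matrices of multiplication by the $\xi_i$ have a common denominator $f\in\Z[t]$. After multiplication by $f^{\ell m}$, the coordinates of an element of $P(m,2^m)$ are integer polynomials in $t$ of degree $O_X(m)$ with coefficients of size $e^{O_X(m)}$.

The parameters are projective invariants, and the vectors $v_x$ are homogeneous coordinates for a projective image of $X$. This gives the last assertion.
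\end{proof}

\begin{example}
Let four points have cross-ratio $a/b$ in lowest terms, where $h=\max\{|a|,|b|\}\ge2$. Uniformly in $a,b$ and large $N$,
\[
D_X(N)\asymp\min\{\sqrt{\log N},\ \log h\}.
\]
\end{example}
\begin{proof}
Polynomials with integer coefficients in $[0,h)$ take distinct values at $a/b$. Together with clearing denominators and counting coefficients, this gives $\gamma(m)\asymp m\min\{m,\log h\}$.
\end{proof}

\section{Lattices for four points}\label{sec:lattices}

From now on $\xi$ is transcendental, $K=\Q(\xi)$, $\omega=\xi(\xi-1)$ and $\beta=1-\log2$. The four projections on $K^2$ are
\[
(\pi_1,\pi_2,\pi_3,\pi_4)(x,y)=(x,\ y,\ x-y,\ x-\xi y),
\]
and $\Delta(W)=\frac12\sum_iH(\pi_iW)-H(W)$. Rescale the kernel vectors to
\[
v_1=(0,\xi-1),\quad v_2=(\omega,0),\quad v_3=(-\xi,-\xi),\quad v_4=(\xi,1).
\]
For $i\ne j$, the polynomial $\pi_i(v_j)$ divides $\omega$ in $\Z[\xi]$. Put $\iota=(\pi_1,\ldots,\pi_4)$ and $\psi(a_1,\ldots,a_4)=\sum_ia_iv_i$. Direct calculation gives $\psi\iota=0$, so $\ker\psi=\iota K^2$.

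A \emph{lattice} will be a finitely generated free abelian group $M$ with a Euclidean norm on $M\otimes\R$. Write $\chi(M)$ for minus the logarithm of its covolume. Start with $M_1=\Z v_4$ and $\|v_4\|=1$. Given $M_n$, let $Q_{n,i}=\pi_iM_n$ carry the quotient norm, and let $n_i$ be its rank. Define
\[
M_{n+1}=\psi\Bigl(\bigoplus_iQ_{n,i}\Bigr),
\]
with $\sqrt2$ times the quotient norm of the orthogonal sum. Put $\alpha_n=2+1/n$.

\begin{lemma}\label{lem:lattices}
These lattices have the following properties.
\begin{enumerate}
\item $M_n$ has rank $n$, and $n_i=n/2+O(1)$. The groups $M_n\subset\Z[\xi]^2$ and $Q_{n,i}\subset\Z[\xi]$ have torsion-free quotients. The kernel of $\psi$ on $\bigoplus_iQ_{n,i}$ is $\iota M_n$, and the kernel of $\pi_i$ on $M_{n+1}$ is $Q_{n,i}v_i$.
\item For $u\in M_n$ and $a\in Q_{n,i}$,
\[
\sum_i\|\pi_iu\|^2=\alpha_n\|u\|^2,\qquad\|av_i\|^2=\frac{2n+2}{2n+1}\|a\|^2.
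\]
In particular, $\sum_in_i=2n+1$.
\item $M_n$ and $Q_{n,i}$ are generated by vectors of norm at most $\sqrt n$. Each element $u$ of these lattices has degree $O(n)$ and coefficients of size at most $e^{O(n)}\|u\|$.
\item $\chi(M_n)=\beta n^2/2+O(n\log n)$ and $2\chi(Q_{n,i})-\chi(M_n)=\beta n/2+O(\log n)$.
\item If $a\in Q_{n,4}$ and $u\in M_{n'}$, then $au\in M_{n+n'}$ and $\|au\|\le2\|a\|\,\|u\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\cP_m$ be the group of integer polynomials of degree less than $m$. Induction gives
\begin{align*}
M_{2m}&=\omega^m\cP_m^2,\\
(Q_{2m,i})_i&=\omega^m(\cP_m,\ \cP_m,\ \cP_m,\ \cP_{m+1}),\\
M_{2m+1}&=\omega^m\{(\xi a,b):a,b\in\cP_{m+1},\ a(1)=b(1)\},\\
(Q_{2m+1,i})_i&=\omega^m(\xi\cP_{m+1},\ \cP_{m+1},\ (\xi-1)\cP_{m+1},\ \omega\cP_m).
\end{align*}
All the assertions can be read from these formulas.

(ii) The first identity holds for $n=1$. Assume it for $n$. Then $\iota\iota^*/\alpha_n$ is the orthogonal projection onto $\iota M_n\otimes\R$, and $\iota^*$ is isometric on each $Q_{n,i}$. Hence the squared quotient norm of $av_i$ is $(1-1/\alpha_n)\|a\|^2$, which gives the second identity.

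For the quotient norm, $\psi\psi^*=I$. Thus the orthogonal projections $p_i$ onto the four kernels in $M_{n+1}\otimes\R$ satisfy $(1-1/\alpha_n)\sum_ip_i=I$. Therefore
\[
\sum_i(I-p_i)=\Bigl(4-\frac{2n+1}{n+1}\Bigr)I=\alpha_{n+1}I.
\]
Taking traces gives the sum of the ranks.

(iii) If vectors $u$ generate $M_n$, then the vectors $(\pi_iu)v_i$ generate $M_{n+1}$. By (ii), squared norms grow by a factor at most $(n+1)/n$. The coefficient bound follows by induction on the real spans, using preimages of least norm.

(iv) Write $\chi_n=\chi(M_n)$, $\chi_{n,i}=\chi(Q_{n,i})$ and $\Delta_n=\frac12\sum_i\chi_{n,i}-\chi_n$. Multiplicativity of covolumes in the exact sequences from (i) gives
\begin{align*}
\chi_{n+1}&=\sum_i\chi_{n,i}-\chi_n+\frac n2\log\alpha_n-\frac{n+1}2\log2\\
&=\chi_n+2\Delta_n+\frac14-\frac{\log2}2+O(1/n),\\
\chi_{n,i}+\chi_{n+1,i}&=\chi_{n+1}+\frac{n_i}2\log\frac{2n+2}{2n+1}=\chi_{n+1}+\frac18+O(1/n).
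\end{align*}
Summing the second relation over $i$ and using the first, we find $\Delta_{n+1}=\Delta_n+\beta/2+O(1/n)$. The second relation also gives $\chi_{n,i}-\chi_{n,j}=O(\log n)$. These estimates imply (iv).

(v) For $n'=1$, use (ii). A bound for the operator norm of multiplication by $a$ passes to quotients and orthogonal sums. Hence it passes from $n'$ to $n'+1$.
\end{proof}

For large $n$, a lattice of rank at most $3n$ generated by vectors of norm at most $2\sqrt n$ has a fundamental domain in the ball of radius $n^2$. By (i)--(iii), this applies to all the lattices and kernels above. By (iii), the nonzero vectors of $M_n$ and $Q_{n,i}$ have norm at least $e^{-O(n)}$. Put $\lambda_\rho=\log(2\pi e\rho^2)$.

\begin{proof}[Proof of the lower bound for $F_X$ in Theorem~\ref{thm:four}]
Let $n^5\le\rho\le n^6$. Let $\Omega\subset M_n\otimes\R$ be defined by
\[
\|u\|^2\ge\rho^2(n-n^{2/3}),\qquad\|\pi_iu\|^2\le\rho^2(n_i+n^{2/3})\quad(1\le i\le4).
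\]
A centred Gaussian of covariance $\rho^2I$ lies in $\Omega$ with probability $1-o(1)$. Its density bound on $\Omega$ gives $\log\operatorname{vol}\Omega\ge n\lambda_\rho/2-O(n^{2/3})$. Averaging over translates of $\Omega$, we find a set $E\subset M_n$, contained in one translate, with
\[
\log|E|\ge\chi_n+n\lambda_\rho/2-O(n^{2/3}).
\]
Comparing the projections with slightly larger balls gives
\[
\log|\pi_iE|\le\chi_{n,i}+n_i\lambda_\rho/2+O(n^{2/3})
\le\tfrac12(\chi_n+\Delta_n)+n\lambda_\rho/4+Cn^{2/3}
\]
for an absolute constant $C$. As $\rho$ varies, the last expression covers an interval of length $\frac12n\log n$. Its starting points for consecutive $n$ differ by $O(n)$. We can therefore make it equal $L-\log4$, with $n=(2+o(1))\sqrt{L/\beta}$. Then
\[
2L-\log|E|\le\Delta_n+O(n^{2/3})=(1+o(1))\sqrt{\beta L},
\]
and \eqref{eq:projection} applies.
\end{proof}

For the matching upper bound we use discrete Gaussians. Let $n$ be large and $e^{n^7}\le\rho\le e^{n^9}$. The \emph{Gaussian of width $\rho$} on one of the lattices above gives $u$ probability proportional to $e^{-\|u\|^2/2\rho^2}$, restricted to $\|u\|\le n\rho$. Its support has size $\exp(n^{O(1)})$. We shall use the standard fact that two laws at distance $\delta\le1/2$ on a set of size $M$ have entropies differing by at most $\delta\log M+h_2(\delta)$.

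\begin{lemma}\label{lem:gaussian}
Let $U$ be the Gaussian of width $\rho$ on $M$.
\begin{enumerate}
\item $H(U)=\chi(M)+\frac12\lambda_\rho\operatorname{rank}M+O(e^{-n})$.
\item Every $u\in M$ satisfies $\delta_U(u)\le\|u\|/\rho+O(e^{-3n})$.
\item Let $f$ be $\psi$ on $\bigoplus_iQ_{n,i}$, or $\pi_i$ on $M_n$. Up to total variation $O(e^{-3n})$, $f(U)$ is Gaussian of width $\rho$ for the quotient norm. With the same average error, $U$ conditioned on $f(U)$ is a translate of the Gaussian of width $\rho$ on $\ker f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be the continuous Gaussian of covariance $\rho^2I$. Take any fundamental domain in a ball of radius $O(n^2)$ about $0$. The density of $g$ varies by a factor $1+O(n^3/\rho)$ on each cell within the cutoff, and $\Pr(\|g\|>n\rho/2)\le e^{-n^2/10}$. So rounding $g$ to the lattice gives the law of $U$ up to $O(e^{-3n})$.

Parts (i) and (ii) now follow from the corresponding facts for $g$. For (iii), use the orthogonal sum of fundamental domains for the kernel and the quotient. The two components of $g$ are independent. Rounding the quotient component gives $f(U)$. Within a fibre, the kernel component is rounded using a fundamental domain shifted by a vector of norm $O(n^2)$.
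\end{proof}

Put $\cF_\kappa=\Delta-\kappa H$. The next proposition says that a Gaussian on $M_n$ behaves like a minimizer in \eqref{eq:petridis}.

\begin{proposition}\label{prop:gaussian}
Let $U$ be the Gaussian of width $\rho$ on $M_n$. For every $W$ in $K^2$,
\[
\cF_{1/n}(W+U)\le\cF_{1/n}(W)+O(e^{-n}).
\]
\end{proposition}
\begin{proof}
Write
\[
\mathcal E(Y)=\cF_{1/(2n)}(Y)=\tfrac12\Bigl(\sum_iH(\pi_iY)-\alpha_nH(Y)\Bigr),
\qquad c_n=\tfrac12\Bigl(\sum_i\chi_{n,i}-\alpha_n\chi_n\Bigr).
\]
Lemma~\ref{lem:gaussian} gives $\mathcal E(U)=c_n+O(e^{-n})$.

\smallskip\noindent\textbf{(1) Reduction modulo primes.}
We first show that $\mathcal E\ge0$ on $M_n/pM_n$, which embeds in $\F_p[\xi]^2$ by Lemma~\ref{lem:lattices}(i). By \eqref{eq:petridis}, iterated sums of a minimizer are minimizers. After translation they converge to the uniform law on a subspace $\Lambda$, which we may assume nonzero.

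Any two projections determine a point, so $\sum_i\dim\pi_i\Lambda\ge2\dim\Lambda$. Equality would force $\Lambda=\Lambda_1\times\Lambda_2$, with all four projections of the same dimension. Then $\Lambda_1=\Lambda_2$ and $\xi\Lambda_1\subseteq\Lambda_1$, which is impossible. So the sum is at least $2\dim\Lambda+1\ge\alpha_n\dim\Lambda$.

For $Y$ in $M_n$, the chain rule now gives $\mathcal E(Y)\ge\mathcal E(Y\mid Y\bmod p)$. Rescaling and repeating,
\begin{equation}\label{eq:modq}
\mathcal E(Y)\ge\mathcal E(Y\mid Y\bmod q)\qquad(q\ge1).
\end{equation}
Taking $q$ large shows that $\mathcal E(Y)\ge0$.

\smallskip\noindent\textbf{(2) The continuous inequality.}
We use the geometric Brascamp--Lieb inequality in entropy form~\cite{Barthe,CCE}. If orthogonal projections $f_i$ satisfy $\sum_if_i=\alpha I$, then every bounded random vector $Y$ with bounded density satisfies $\sum_i\mathsf h(f_iY)\ge\alpha\,\mathsf h(Y)$. Here $\mathsf h$ is differential entropy.

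Add to $Y\in M_n$ a uniform point $t$ of a fundamental domain in the ball of radius $n^2$. Then $\mathsf h(Y+t)=H(Y)-\chi_n$. Round $\pi_it$ to $Q_{n,i}$, and lift the result to $R_i\in M_n$ with $\|R_i\|\le n^3$. Then
\[
\mathsf h(\pi_i(Y+t))\le H(\pi_iY+\pi_iR_i)-\chi_{n,i}\le H(\pi_iY)+J_Y(R_i)-\chi_{n,i}.
\]
By Lemma~\ref{lem:lattices}(ii), $\mathcal E(Y)\ge c_n-\frac12\sum_iJ_Y(R_i)$. Apply this in each residue class modulo $q$, after rescaling. With \eqref{eq:modq}, we get
\begin{equation}\label{eq:smoothBL}
\mathcal E(Y)\ge c_n-\tfrac12\sum_iJ_Y(qR_i)\qquad(q\ge1).
\end{equation}

\smallskip\noindent\textbf{(3) Smoothing.}
Put $s=n^5$. Let $Y_0$ minimize $\cF_{1/n}$ on the lattice ball of radius $e^s$. This ball has $e^{ns+O(n^2)}$ points. Its projections have at most $e^{n_is+O(n^2)}$ points, and a hyperplane contains at most $e^{(n-1)s+O(n^2)}$ of its points. The uniform law therefore has $\cF_{1/n}\le-s/2+O(n^2)$. Since $\mathcal E(Y_0)\ge0$, it follows that $H(Y_0)\ge ns-O(n^3)$.

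The atoms of probability less than $e^{-2ns}$ have total mass at most $e^{-ns/2}$. The other atoms thus lie in no affine hyperplane. Choose independent differences $b_1,\ldots,b_n$ of these atoms, and let $q$ be the index in $M_n$ of the group they generate.

Put $\Xi=Y_0^{(T)}$ with $T=\lceil e^{10ns}\rceil$. The law of $Y_0$ is a mixture that gives weight $2e^{-2ns}$ to a fair choice between two atoms differing by $b_j$. Shifting a binomial variable shows that $\delta_\Xi(b_j)=O(e^{-4ns})$. By Cramer's rule, $qR_i$ is an integer combination of the $b_j$ with coefficients of size at most $e^{2ns}$. Also $\|\Xi\|\le e^{11n^6}$. Lemmas~\ref{lem:periods}(ii) and~\ref{lem:gaussian}(ii) now give
\[
J_\Xi(qR_i)=O(e^{-n}),\qquad J_U(\Xi)=O(e^{-n}).
\]

Let $Y$ be a conditional law of $U$ given $W+U$. By \eqref{eq:petridis} for $Y_0$, and then \eqref{eq:smoothBL},
\[
\cF_{1/n}(Y)\ge\cF_{1/n}(Y+\Xi)\ge c_n-\frac{H(Y+\Xi)}{2n}-O(e^{-n}).
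\]
The average of $H(Y+\Xi)$ is at most $H(U+\Xi)=H(U)+O(e^{-n})$. Hence $\cF_{1/n}(U\mid W+U)\ge\cF_{1/n}(U)-O(e^{-n})$, and \eqref{eq:fibring} finishes the proof.
\end{proof}

\section{The sharp bound for four points}

We replace an extremal set by sums of dilated Gaussians on $M_n$ with almost no increase in $\Delta$. We then bound, in two ways, the rate at which their entropy grows with $n$.

\begin{proof}[Proof of the upper bound for $F_X$ in Theorem~\ref{thm:four}]
Let $E$ attain the maximum in \eqref{eq:projection}. Apply to both coordinates a $K$-linear map $\F\to K$ that is injective on the coordinates of $E$. We may thus assume $E\subset K^2$. Put $\Delta_0=1+2L-\log|E|$. This bounds $\Delta$ for the uniform law on $E$, and $\Delta_0=O(\sqrt L)$ by Section~\ref{sec:lattices}. We must prove $\Delta_0\ge(1-o(1))\sqrt{\beta L}$.

Fix $0<\varepsilon<1$, on which constants may now depend. Take $Z$ from Proposition~\ref{prop:growth} with $\kappa=L^{-1/4}$.

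\smallskip\noindent\textbf{(1) Sums of dilates of $Z$.}
For $a\in K$, put $\langle a\rangle=J_Z(aZ)$. Lemma~\ref{lem:coordinates} and \eqref{eq:control} show that $\langle\pm1\rangle$ and $\langle\xi\rangle$ are $O(\sqrt L)$. Moreover,
\[
\langle ab\rangle\le\langle a\rangle+\langle b\rangle,\qquad
\langle a+b\rangle\le\langle a\rangle+\langle b\rangle+\langle1\rangle.
\]
For the first inequality, bound $H(Z+abZ'')$ by $H(Z+aZ'+abZ'')$. For the second, bound $H(Z'+(a+b)Z)$ by $H(Z'+Z'')+I(Z;Z'+aZ,Z''+bZ)$.

Call a list $A$ of nonzero integer polynomials \emph{short} if its length, its degrees, and the logarithms of its coefficients are at most a fixed power of $\log L$. The two inequalities give $H(A*Z)\le\log|E|+L^{0.6}$ for short $A$. By \eqref{eq:control}, Lemma~\ref{lem:coordinates} and induction on $m$, the variable $W=\cT^m*A*Z$ satisfies, for $m=O(\log L)$,
\begin{equation}\label{eq:short}
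\begin{gathered}
\Delta(W)\le(1+\varepsilon)\Delta_0+o(\sqrt L),\qquad\theta(W)=O(\sqrt L),\\
H(W)=H(A*Z)+O(m\sqrt L)=2L+o(L).
\end{gathered}
\end{equation}

Let $T=\lceil L^{70}\rceil$, and let $\mathcal D$ be the set of $L^{-30}$-periods of $Z^{(T)}$. By \eqref{eq:growth}, $H(Z^{(T)})=O(L)$. Lemma~\ref{lem:periods}(iii) therefore gives $z_0$ with $\Pr(Z-z_0\notin\mathcal D)\le L^{-4}$.

A set is \emph{dissociated} if its subset sums are distinct. A maximal dissociated subset of $\mathcal D$ has $O(L)$ elements, by Lemma~\ref{lem:periods}(i) applied to subset sums. Let $\cY$ list their nonzero coordinates. By maximality, every element of $\mathcal D$ has the form
\begin{equation}\label{eq:span}
\sum_{y\in\cY}y\,e_y,\qquad e_y\in\{(0,0),(\pm1,0),(0,\pm1)\}.
\end{equation}

\smallskip\noindent\textbf{(2) Replacement by Gaussians.}
Put $k=\lceil\log^3L\rceil$. For $k\le n\le2k+2$ and $k^8-2\le s\le k^8+3k$, define
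\[
G_{n,s}=\sum_{y\in\cY}yU_y,\qquad f(n,s)=H(G_{n,s}),
\]
where the $U_y$ are independent Gaussians of width $e^s$ on $M_n$. We claim that, uniformly in this range,
\begin{equation}\label{eq:replacement}
\begin{gathered}
\Delta(G_{n,s})\le\Delta^*:=(1+\varepsilon)\Delta_0+o(\sqrt L),\qquad f(n,s)=2L+o(L),\\
f(n,s')-f(n,s)=O(\sqrt L\log L)\qquad(|s'-s|\le1).
\end{gathered}
\end{equation}

Fix $n,s$, and put $\rho=e^s$ and $G=G_{n,s'}$ with $|s'-s|\le1$. Let $\mathcal B(t)$ be the ball of radius $t$ in $Q_{n-2,4}$. Choose a maximal dissociated set $A_0\subseteq\mathcal B(\rho L^{-5})$, and put $A=\omega A_0$. Counting subset sums with Lemma~\ref{lem:lattices}(iii) shows that $A$ is short.

Since $M_2=\omega\Z^2$, Lemma~\ref{lem:lattices}(v) shows that $(a,0)$ and $(0,a)$ lie in $M_n$ with norm $O(\rho L^{-5})$ for each $a\in A$. Use \eqref{eq:span} and Lemma~\ref{lem:gaussian}(ii). Outside an event of probability $|A|L^{-4}$, a fixed translate of $A*Z$ is an $O(|A|L^{-4})$-period of $G$. As $A*Z$ takes at most $e^{O(|A|L)}$ values, Lemma~\ref{lem:periods}(ii) gives
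\begin{equation}\label{eq:absorbed}
J_G(A*Z)=o(1).
\end{equation}

We next bound $H(G)$ from above. Let $u\in M_n$ with $\|u\|\le3n\rho$, and let $j\in\{1,2\}$. Undo the recursion four times, rounding preimages of least norm to the lattice. This expresses $\pi_ju$ as a sum of $O(1)$ terms $p(\xi)b$. Here $p$ belongs to a fixed finite set of integer polynomials, and $b\in Q_{n-4,i}$ has norm $O(n\rho)$. For $i'\notin\{i,4\}$, we have
\[
\pi_4(v_{i'})\pi_{i'}(v_i)\,b\in\mathcal B(O(n\rho)),
\]
and the multiplier divides $\omega^2$. Subdividing a segment and rounding writes any element of $\mathcal B(O(n\rho))$ as a sum of at most $L^6$ elements of $\mathcal B(\rho L^{-5})$. Each of these is a $\{0,\pm1\}$-combination of $A_0$.

It follows that every value of $\omega^3\pi_jG$ is a sum of at most $L^8$ terms $\pm y\xi^ba$, with $y\in\cY$, $a\in A$ and $0\le b=O(1)$. Let $W=\cT^m*A*Z$, where $m=\lceil\log_2T\rceil+O(1)$ is large enough that every $\xi^baZ^{(T)}$ is a summand. Each of the terms is an $L^{-30}$-period of $W_1+W_2'$, the sum of independent copies of the two coordinates of $W$. Lemmas~\ref{lem:periods}(i) and~\ref{lem:coordinates} give
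\[
H(\pi_jG)\le H(W_1+W_2')+O(1)\le\tfrac12H(W)+O(\sqrt L).
\]
Together with \eqref{eq:short} and \eqref{eq:absorbed}, this shows
\[
H(G)=H(A*Z)+O(\sqrt L\log L).
\]
The two entropy estimates in \eqref{eq:replacement} follow.

Finally, add the summands $yU_y$ to $A*Z$ one at a time. Proposition~\ref{prop:gaussian} and \eqref{eq:absorbed} give
\[
\begin{aligned}
\Delta(G)&\le\Delta(A*Z+G)+o(1)\\
&\le\Delta(A*Z)+\frac{H(A*Z+G)-H(A*Z)}n+o(1).
\end{aligned}
\]
The fraction is $O(\sqrt L\log L/k)=o(\sqrt L)$. This proves \eqref{eq:replacement}.

\smallskip\noindent\textbf{(3) An upper bound for the growth of $f$.}
Let $Y=\sum_{y\in\cY}y\mathbf U_y\in K^4$, where the $\mathbf U_y$ are independent Gaussians of width $e^s$ on $\bigoplus_iQ_{n,i}$. The total errors from Lemma~\ref{lem:gaussian} are $o(1)$, because $|\cY|=O(L)$ and $n\ge\log^3L$. Thus
\[
H(Y)=\sum_iH(\pi_iG_{n,s})+o(1)\le2f(n,s)+2\Delta^*+o(1).
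\]
On the other hand, $H(Y)\ge H(\psi Y)+H(Y\mid(\psi\mathbf U_y)_{y\in\cY})$. Apply Lemma~\ref{lem:gaussian}(iii) to $\psi$. The norm of $M_{n+1}$ is $\sqrt2$ times the quotient norm, and $\iota$ multiplies norms by $\sqrt{\alpha_n}$. Hence
\begin{equation}\label{eq:recursion}
f(n+1,s+\tfrac12\log2)+f(n,s-\tfrac12\log\alpha_n)\le2f(n,s)+2\Delta^*+o(1).
\end{equation}

Let $\bar f(n)$ be the average of $f(n,s)$ over $s\in[k^8,k^8+k]$. Put
\[
\partial_n=\frac{f(n,k^8+k)-f(n,k^8)}k,\qquad R=\sqrt L\log L.
\]
By \eqref{eq:replacement}, $\partial_n=O(R)$. For $|b|\le1$, the average of $f(n,s+b)$ is $\bar f(n)+b\partial_n+O(R/k)$. Averaging \eqref{eq:recursion} and using $\alpha_n=2+O(1/k)$ gives
\[
\bar f(n+1)-\bar f(n)\le2\Delta^*+\tfrac12(\partial_n-\partial_{n+1})\log2+O(R/k).
\]
Summing over $n$, we obtain
\begin{equation}\label{eq:upper-growth}
\bar f(2k+2)-\bar f(k)\le2k\Delta^*+O(R).
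\end{equation}

\smallskip\noindent\textbf{(4) A lower bound for the growth of $f$.}
For nonzero $g\in\Q(\xi)$, let $\nu(g)\in\Z^2$ consist of its order at $\xi=0$ and the $2$-adic valuation of its lowest Laurent coefficient. With the lexicographic order, $\nu$ is a valuation with residue field $\F_2$. We ignore $0$ when applying $\nu$ to sets.

Elements with distinct values form a dissociated set. Also, every finite $\Sigma\subset K$ satisfies
\begin{equation}\label{eq:tree}
|\Sigma|\le2^{|\nu(\Sigma-\Sigma)|}.
\end{equation}
Indeed, $\Sigma$ splits into at most two classes within which the least value of $\nu(\Sigma-\Sigma)$ does not occur, and we can induct.

Fix $s\in[k^8,k^8+k]$ and $\rho=e^s$. Put
\[
\Sigma_n(t)=\Bigl\{\sum_{y\in\cY}y\,\pi_1u_y:u_y\in M_n,\ \|u_y\|\le t\Bigr\}.
\]
Let $\Gamma=\nu(\Sigma_k(2k\rho))$, and let $\Gamma'$ be the set of values of $\nu$ on the ball of radius $2k^3$ in $Q_{k,4}$. The ball of radius $k^3$ has at least $e^{\chi_{k,4}}$ points. By \eqref{eq:tree},
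\[
|\Gamma|\log2\ge H(\pi_1G_{k,s}),\qquad|\Gamma'|\log2\ge\chi_{k,4}=(\beta/4+o(1))k^2.
\]
The lattice $Q_{2,4}$ contains $\omega\{1,2,\xi,2\xi\}$. By Lemma~\ref{lem:lattices}(v), the set $\nu(\Sigma_{2k+2}(O(k^4\rho)))$ contains a translate of $\Gamma+\Gamma'+\{0,1\}^2$. The Brunn--Minkowski inequality for $\Gamma+[0,1]^2$ and $\Gamma'+[0,1]^2$ gives
\[
|\Gamma+\Gamma'+\{0,1\}^2|\log2\ge\Bigl(\sqrt{H(\pi_1G_{k,s})}+\sqrt{\chi_{k,4}}\Bigr)^2=:H^*.
\]

Since $H^*=O(L)$, we can choose $\lfloor H^*/\log2\rfloor$ elements with distinct values whose subset sums all lie in $\Sigma_{2k+2}(L^3\rho)$. By Lemma~\ref{lem:gaussian}(ii), these sums are $L^{-3}$-periods of $\pi_1G_{2k+2,\,s+8\log L}$. Lemma~\ref{lem:periods}(i) shows that this variable has entropy at least $H^*-O(1)$.

By Lemma~\ref{lem:coordinates} and \eqref{eq:replacement}, $f(n,s)=2H(\pi_1G_{n,s})+O(\sqrt L)$. In particular, $H(\pi_1G_{k,s})=(1+o(1))L$. Therefore
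\[
f(2k+2,s+8\log L)-f(k,s)\ge(2-o(1))k\sqrt{\beta L}.
\]
By \eqref{eq:replacement}, removing the shift $8\log L$ costs $O(R\log L)=o(k\sqrt L)$. Averaging over $s$ and comparing with \eqref{eq:upper-growth}, we conclude that
\[
(1+\varepsilon)\Delta_0\ge(1-o(1))\sqrt{\beta L}.
\]
Since $\varepsilon$ was arbitrary, Theorem~\ref{thm:four} follows.
\end{proof}

\end{document}
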